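\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}

\theoremheaderfont{\scshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\normalfont}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1]{\par\noindent{\bf #1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\gu}{\mathbf{u}}
\newcommand{\gm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}

\title{A direct energy proof of existence and uniform bounds for singularly perturbed degenerate parabolic models of tidal dunes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Faye, Fr\'enod and Seck on existence, uniqueness and $\epsilon$-independent bounds for their short-term and mean-term dune models. At each instant, either the current is at or above its threshold everywhere, or the forcing term vanishes. One energy inequality for the solution therefore gives the bound, and no periodic auxiliary problem is needed. The homogenization theorem for the short-term model follows from the same inequality.

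\begin{center}{\bf Keywords}\end{center}
Degenerate Parabolic Equation; Singular Perturbation; Energy Estimate; Two-Scale Convergence; Dune Morphodynamics.

\begin{center}{\bf AMS Mathematics Subject Classification}\end{center}
35K65 (Degenerate parabolic equations); 35B25 (Singular perturbations); 35B45 (A priori estimates); 86A60 (Geological problems).
\end{abstract}

\section{Introduction and results}

A tidal current moves sand back and forth twice a day, while the dunes it shapes are observed over months or years. Faye, Fr\'enod and Seck \cite{FFS} modeled this situation by parabolic equations containing the ratio $\epsilon$ of the two time scales. The diffusion in these equations may vanish when the current is weak. Their main theorem says that the equations are well posed and that the solutions are bounded independently of $\epsilon$. The purpose of this paper is to prove that theorem by an elementary argument.

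\medskip
The seabed altitude $z^\epsilon(t,x)$, for $t\in[0,T)$ and $x\in\torus^2=\R^2/\mathbb{Z}^2$, solves
\begin{equation}\label{model}
\frac{\partial z^\epsilon}{\partial t}-\frac1\epsilon\nabla\cdot(\cA\nabla z^\epsilon)=\frac1\epsilon\nabla\cdot\cC,
\qquad z^\epsilon_{|t=0}=z_0,
\end{equation}
where, for constants $a>0$ and $b,c\in\R$,
\begin{equation}\label{coef}
\cA=a(1-b\delta\gm)\,g_a(|\gu|),\qquad
\cC=c(1-b\delta\gm)\,g_c(|\gu|)\frac{\gu}{|\gu|},
\end{equation}
with $\cC=0$ where $\gu=0$. Here $\gu$ is the water velocity and $\gm$ the variation of the water height. The short-term model is
\begin{equation}\label{short}
\delta=\epsilon,\qquad \gu=\cU(t,\tfrac t\epsilon,x),\qquad \gm=\cM(t,\tfrac t\epsilon,x),
\end{equation}
and the mean-term model is
\begin{equation}\label{mean}
\delta=\sqrt\epsilon,\qquad
\gu=\cU(t,\tfrac t\epsilon,x)+\sqrt\epsilon\,\cU_1(t,\tfrac t{\sqrt\epsilon},\tfrac t\epsilon,x),\qquad
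\gm=\cM(t,\tfrac t{\sqrt\epsilon},\tfrac t\epsilon,x).
\end{equation}
Both are derived in \cite[section 2]{FFS}.

We need only part of assumptions (1.2), (1.4) and (1.8) of \cite{FFS}. For constants $d>0$, $U_{thr}\geq0$ and $G_{thr}>0$ not depending on $\epsilon$, we suppose
\begin{equation}\label{hypg}
\left\{\begin{array}{l}
g_a,g_c\in C^1(\R^+),\quad 0\leq g_c\leq g_a\leq d,\quad g_c(0)=0,\\[2pt]
r\geq U_{thr}\Longrightarrow g_a(r)\geq G_{thr},
\end{array}\right.
\end{equation}
\begin{equation}\label{hypu}
\left\{\begin{array}{l}
\gu\text{ and }\gm\text{ are regular (class $C^2$ is enough)},\quad |\gm|\leq d,\\[2pt]
|\gu(t,x)|<U_{thr}\Longrightarrow \nabla\gu(t,x)=0\text{ and }\nabla\gm(t,x)=0.
\end{array}\right.
\end{equation}
Equation (\ref{model}) is parabolic when
\begin{equation}\label{parab}
\cA\geq0\quad\text{on }[0,T]\times\torus^2,
\end{equation}
which is automatic if $|b|d\delta\leq1$.

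\begin{remark}
Condition (\ref{parab}) is not written in the statement of \cite[theorem 1.1]{FFS}, but it is used throughout the proof given there, and the statement is false without it. For instance, take $a=b=1$, $c=0$, $g_a\equiv1$, $\cM\equiv1$ and $\epsilon=2$ in the short-term model. The equation becomes $\partial_tz=-\frac12\Delta z$, which has no solution in $L^2$ unless $z_0$ is smooth.
\end{remark}

Solutions are understood in the sense of distributions, see (\ref{weak}). We write $\|\cdot\|_2$ for the norm of $L^2(\torus^2)$ and set $\bar z_0=\int_{\torus^2}z_0\,dx$. The first result is \cite[theorem 1.1]{FFS}, under fewer assumptions and with an explicit constant.

\begin{theorem}\label{th1}
Let $T>0$, $a>0$, $b,c\in\R$ and $z_0\in L^2(\torus^2)$, and assume (\ref{hypg}) and (\ref{hypu}). For every $\epsilon>0$ such that (\ref{parab}) holds, problem (\ref{model}), with (\ref{short}) or (\ref{mean}), has a unique solution $z^\epsilon\in L^\infty([0,T),L^2(\torus^2))$. For all $t\in[0,T]$,
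\begin{equation}\label{main}
\int_{\torus^2}z^\epsilon(t,x)\,dx=\bar z_0
\qquad\text{and}\qquad \|z^\epsilon(t)\|_2\leq\widetilde\gamma,
\end{equation}
where $\widetilde\gamma$ does not depend on $\epsilon$. When $|b|d\delta\leq1/2$, the bound does not depend on $T$ either:
\begin{equation}\label{explicit}
\|z^\epsilon(t)\|_2^2\leq\|z_0\|_2^2+\frac{3c^2d}{4\pi^2a^2G_{thr}}.
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite{FFS} introduces two regularizing parameters and builds a time-periodic profile by a fixed point argument. It then estimates the profile and its derivatives in the slow variables, removes both parameters, and compares $z^\epsilon$ with the profile. The later existence proofs, for the long-term model \cite{FFS2} and for Robin boundary conditions \cite{TBFS}, follow the same scheme, and we know of no shorter one. None of these steps appears below. The proof of theorem \ref{th1} uses neither the periodicity of the tide nor any bound on the time derivatives of $\gu$ and $\gm$.
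\end{remark}

\begin{remark}
Two ingredients come from those papers. Absorbing the forcing term through $|\cC|\leq\text{const}\cdot\cA$, together with Poincar\'e's inequality, is done in \cite[lemmas 3.11 and 3.13]{FFS} for the periodic profile. That the fields do not depend on $x$ below the threshold is noticed in \cite{FFS2}, just before theorem 1.2, in order to describe a limit problem; lemma \ref{lem1} is a precise form of that remark. Our contribution is to combine these two facts in the energy inequality for the solution itself. The other tools are classical: Galerkin's method \cite{Lions}, the absorbing ball argument \cite{Temam}, uniqueness through an $H^{-1}$ estimate as for the porous medium equation \cite{BC}, and Glaeser's inequality \cite{Glaeser}.
\end{remark}

The second result is the homogenization theorem \cite[theorem 1.2]{FFS}. Here the tide has to be periodic. As in \cite{FFS}, we suppose that
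\begin{equation}\label{hypper}
\left\{\begin{array}{l}
\cU\text{ and }\cM\text{ satisfy (\ref{hypu}) as functions of }(t,\theta,x)\text{ and are $1$-periodic in }\theta,\\[2pt]
|\cU|\geq U_{thr}\text{ whenever }\theta\in[\theta_\alpha,\theta_\omega],\text{ for some }0\leq\theta_\alpha<\theta_\omega\leq1.
\end{array}\right.
\end{equation}

\begin{theorem}\label{th2}
Assume (\ref{hypg}) and (\ref{hypper}). As $\epsilon\to0$, the solution $z^\epsilon$ of the short-term model two-scale converges to the unique $U\in L^\infty([0,T],L^\infty_\#(\R,L^2(\torus^2)))$ such that
\begin{equation}\label{cell}
\frac{\partial U}{\partial\theta}-\nabla\cdot(\widetilde\cA\nabla U)=\nabla\cdot\widetilde\cC,
\qquad\int_{\torus^2}U\,dx=\bar z_0,
\end{equation}
where $\widetilde\cA=a\,g_a(|\cU|)$ and $\widetilde\cC=c\,g_c(|\cU|)\,\cU/|\cU|$.
\end{theorem}

The subscript $\#$ means $1$-periodic in $\theta$. The mean of $U$ has to be prescribed, since constants solve the homogeneous equation.

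\begin{remark}
We do not treat the corrector result \cite[theorem 1.3]{FFS}. Its $O(\epsilon)$ estimate requires a restriction on $z_0$: if $b=c=0$ and $g_a\equiv1$, then $U\equiv\bar z_0$, and $\|z^\epsilon(t)-U\|_2\to\|z_0-\bar z_0\|_2$ as $t\to0$, for every $\epsilon$.
\end{remark}

\section{Existence and estimates, proof of theorem \ref{th1}}

In the three lemmas of this section, $\epsilon>0$ and $\delta\geq0$ are unrelated fixed numbers, and we assume only (\ref{hypg})--(\ref{parab}). The coefficients $\cA$ and $\cC$ are then continuous, and $\cA$ is Lipschitz in $x$. Integrals with no domain indicated are over $\torus^2$.

A distributional solution $z\in L^\infty([0,T),L^2(\torus^2))$ has its time derivative bounded in $H^{-2}(\torus^2)$. It therefore has a representative which is weakly continuous from $[0,T]$ to $L^2(\torus^2)$, and we always choose this one. Problem (\ref{model}) then reads
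\begin{equation}\label{weak}
\epsilon\int(z(t)-z_0)\,\varphi=\int_0^t\!\!\int\big(z\,\nabla\cdot(\cA\nabla\varphi)-\cC\cdot\nabla\varphi\big)
\end{equation}
for every $t\in[0,T]$ and every trigonometric polynomial $\varphi$. The choice $\varphi=1$ gives $\int z(t)=\bar z_0$.

\medskip
Consider the closed set of times
\[
F=\big\{t\in[0,T]:\ |\gu(t,x)|\geq U_{thr}\text{ for all }x\in\torus^2\big\}.
\]

\begin{lemma}\label{lem1}
If $t\notin F$, then $\cA(t,\cdot)$ and $\cC(t,\cdot)$ are constant on $\torus^2$.
\end{lemma}

\begin{proof}{Proof of lemma \ref{lem1}}
Choose $x_0$ with $|\gu(t,x_0)|<U_{thr}$. The set $\{x:\gu(t,x)=\gu(t,x_0)\}$ is closed and nonempty. It is also open, because near each of its points $|\gu|<U_{thr}$, so that $\nabla\gu=0$ by (\ref{hypu}). Hence it is the whole torus. By (\ref{hypu}) again, $\nabla\gm(t,\cdot)=0$ everywhere.
\end{proof}

\begin{lemma}\label{lem2}
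Let $\lambda\geq0$ be such that $4\pi^2\cA\geq\lambda$ on $F\times\torus^2$, and set
\[
K=\frac{c^2}{a^2}\max_{[0,T]\times\torus^2}\cA,\qquad s(t)=\frac1\epsilon\,\mathrm{meas}\big(F\cap[0,t]\big).
\]
Then (\ref{model}) has a solution $z$ satisfying, for all $t\in[0,T]$ and with $1/0=+\infty$,
\begin{equation}\label{est}
\|z(t)-\bar z_0\|_2^2\leq e^{-\lambda s(t)}\|z_0-\bar z_0\|_2^2+K\min\Big(\frac t\epsilon,\frac1\lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}{Proof of lemma \ref{lem2}}
Let $P_N$ be the orthogonal projection onto the space $E_N$ of real trigonometric polynomials of degree at most $N$. Let $z_N:[0,T]\to E_N$ solve the linear system of ordinary differential equations
\[
\epsilon\int\partial_tz_N\,\varphi=-\int(\cA\nabla z_N+\cC)\cdot\nabla\varphi\quad\text{for all }\varphi\in E_N,
\qquad z_N(0)=P_Nz_0.
\]
Taking $\varphi=1$ shows that $z_N(t)$ has mean $\bar z_0$. Taking $\varphi=z_N-\bar z_0$ shows that $y=\|z_N-\bar z_0\|_2^2$ satisfies
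\[
\epsilon y'=-2\int\cA|\nabla z_N|^2-2\int\cC\cdot\nabla z_N.
\]
If $t\notin F$, the last integral is zero by lemma \ref{lem1}, so $y'\leq0$. If $t\in F$, we use $|\cC|\leq\frac{|c|}a\cA$, which follows from $g_c\leq g_a$. It gives $2|\cC||\nabla z_N|\leq\cA|\nabla z_N|^2+K$. With Poincar\'e's inequality $\|\nabla z_N\|_2^2\geq4\pi^2y$, we obtain
\begin{equation}\label{energy}
\epsilon y'\leq K-\int\cA|\nabla z_N|^2\leq K-\lambda y.
\end{equation}
The two cases together say that $y'\leq(K-\lambda y)s'$ almost everywhere, that is, $(e^{\lambda s}y)'\leq Ke^{\lambda s}s'$. Hence
\[
y(t)\leq e^{-\lambda s(t)}y(0)+K\int_0^{s(t)}e^{-\lambda r}\,dr.
\]
Since $s(t)\leq t/\epsilon$ and $y(0)\leq\|z_0-\bar z_0\|_2^2$, this proves (\ref{est}) for $z_N$.

A subsequence of $(z_N)$ thus converges weakly-$*$ in $L^\infty([0,T),L^2(\torus^2))$ to some $z$. Each $z_N$ satisfies (\ref{weak}) for $\varphi\in E_N$, and the right hand side of (\ref{weak}) converges for every $t$. So $z_N(t)$ converges weakly in $L^2(\torus^2)$ for every $t$, and by dominated convergence these limits form a representative of $z$. It satisfies (\ref{weak}), and it satisfies (\ref{est}) by weak lower semicontinuity of the norm.
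\end{proof}

A solution which is merely in $L^2$ cannot be used as a test function. We therefore prove uniqueness in $H^{-1}$.

\begin{lemma}\label{lem3}
Problem (\ref{model}) has at most one solution in $L^\infty([0,T),L^2(\torus^2))$.
\end{lemma}

\begin{proof}{Proof of lemma \ref{lem3}}
We first check that, for a constant $K'$ which may depend on $\epsilon$ and $T$,
\begin{equation}\label{grad}
|\nabla\cA|^2\leq K'\cA\quad\text{almost everywhere.}
\end{equation}
For $t\notin F$, the left hand side vanishes by lemma \ref{lem1}. For $t\in F$, write $\cA=hg$ with $h=a(1-b\delta\gm)$ and $g=g_a(|\gu|)\geq G_{thr}$. Then $h(t,\cdot)\geq0$. If $L>0$ bounds the Hessian of $h$ on $[0,T]\times\torus^2$, Taylor's formula gives
\[
0\leq h\big(t,x-L^{-1}\nabla h(t,x)\big)\leq h(t,x)-\frac{|\nabla h(t,x)|^2}{2L}.
\]
As $h$, $g$ and $\nabla g$ are bounded, $|\nabla\cA|^2\leq2g^2|\nabla h|^2+2h^2|\nabla g|^2$ is at most a constant times $h\leq\cA/G_{thr}$. This proves (\ref{grad}).

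Let $w$ be the difference of two solutions. It has zero mean, so $w=-\Delta\phi$ with $\phi\in L^\infty([0,T),H^2(\torus^2))$ of zero mean. By (\ref{weak}), the Fourier coefficients of $w$ are Lipschitz in $t$ and vanish at $t=0$, and for almost every $t$
\[
\frac\epsilon2\frac d{dt}\|\nabla P_N\phi\|_2^2=\epsilon\int\partial_t(P_Nw)\,P_N\phi=\int w\,\nabla\cdot(\cA\nabla P_N\phi).
\]
We integrate in time and let $N\to\infty$, using that $P_N\phi\to\phi$ in $L^2([0,T),H^2(\torus^2))$. With (\ref{grad}) and Young's inequality, this gives
\[
\frac\epsilon2\|\nabla\phi(t)\|_2^2=\int_0^t\!\!\int\big(-\cA w^2+w\,\nabla\cA\cdot\nabla\phi\big)
\leq\frac{K'}4\int_0^t\|\nabla\phi\|_2^2.
\]
By Gronwall's lemma $\nabla\phi=0$, hence $w=0$.
\end{proof}

\begin{proof}{End of the proof of theorem \ref{th1}}
Existence and uniqueness are lemmas \ref{lem2} and \ref{lem3}, and conservation of the mean was noted after (\ref{weak}). Adding $\bar z_0^2$ to both sides of (\ref{est}) gives
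\[
\|z^\epsilon(t)\|_2^2\leq\|z_0\|_2^2+K\min\Big(\frac T\epsilon,\frac1\lambda\Big),
\qquad\text{with }K\leq\frac{c^2d}a\,(1+|b|d\delta).
\]
If $|b|d\delta\leq1/2$, then $\cA\geq aG_{thr}/2$ on $F\times\torus^2$, and the choice $\lambda=2\pi^2aG_{thr}$ yields (\ref{explicit}). The remaining values of $\epsilon$ are bounded away from $0$. For them we take $\lambda=0$, and $KT/\epsilon$ is bounded because $\delta\leq1+\epsilon$.
\end{proof}

\begin{remark}
The long-term model has $\epsilon^2$ in place of $\epsilon$ in (\ref{model}), with $\delta=\epsilon$. For $\epsilon\leq1$ its fields satisfy (\ref{hypu}) with $2d$ in place of $d$. The same proof therefore gives \cite[theorem 1.1]{FFS2} for every $\epsilon\leq1$ such that (\ref{parab}) holds.
\end{remark}

\begin{remark}
The implication in (\ref{hypu}) is restrictive. For the uniform bound on the short-term and mean-term models, it can be traded for a recurrence of strong currents. Indeed, the first inequality in (\ref{energy}) holds at all times, without lemma \ref{lem1}. Suppose that $4\pi^2\cA\geq\lambda>0$ whenever $t/\epsilon\in[\theta_\alpha,\theta_\omega]+\mathbb{Z}$. Then $y((n+1)\epsilon)\leq q\,y(n\epsilon)+K$ with $q=e^{-\lambda(\theta_\omega-\theta_\alpha)}<1$, and so $y\leq y(0)+K+K/(1-q)$.
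\end{remark}

\section{Homogenization, proof of theorem \ref{th2}}

We use the two-scale compactness theorem of Nguetseng \cite{Ng} and Allaire \cite{Al}, in the following form (see \cite{Fr}). If $(z^\epsilon)$ is bounded in $L^\infty([0,T),L^2(\torus^2))$, then every sequence $\epsilon\to0$ has a subsequence along which
\begin{equation}\label{twoscale}
\int_0^T\!\!\int z^\epsilon(t,x)\,\psi(t,\tfrac t\epsilon,x)\,dx\,dt\longrightarrow\int_0^T\!\!\int_0^1\!\!\int U\psi\,dx\,d\theta\,dt
\end{equation}
for some $U\in L^\infty([0,T],L^\infty_\#(\R,L^2(\torus^2)))$ and all $\psi$ that are continuous from $[0,T]\times\R$ to $L^2(\torus^2)$ and $1$-periodic in $\theta$. Two-scale convergence means (\ref{twoscale}).

\medskip
\begin{proof}{Proof of theorem \ref{th2}}
By theorem \ref{th1}, the compactness theorem applies. It is enough to show that every limit $U$ solves (\ref{cell}) and that (\ref{cell}) has at most one solution.

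Test functions independent of $x$, together with (\ref{main}), give $\int U\,dx=\bar z_0$. Next, let $\chi\in C_c^\infty(0,T)$, let $\rho$ be smooth and $1$-periodic, and let $\varphi$ be a trigonometric polynomial. With $\rho$ and $\rho'$ evaluated at $t/\epsilon$, equation (\ref{weak}) gives
\begin{equation}\label{test}
\int_0^T\!\!\int z^\epsilon\big[(\chi\rho'+\epsilon\chi'\rho)\varphi+\chi\rho\,\nabla\cdot(\cA\nabla\varphi)\big]
=\int_0^T\!\!\int\chi\rho\,\cC\cdot\nabla\varphi.
\end{equation}
Up to uniform errors $O(\epsilon)$, the functions $\cA$, $\nabla\cA$ and $\cC$ equal $\widetilde\cA$, $\nabla\widetilde\cA$ and $\widetilde\cC$ taken at $\theta=t/\epsilon$.

The functions $\widetilde\cA$ and $\widetilde\cC$ are continuous. Also $\nabla\widetilde\cA$ is continuous in $(t,\theta)$ with values in $L^2(\torus^2)$, by dominated convergence: it is continuous where $\cU\neq0$, it is bounded by a constant times $|\nabla\cU|$, and $\nabla\cU=0$ for almost every $x$ at which $\cU=0$. So we may pass to the limit in (\ref{test}). As $\chi$ is arbitrary, for almost every $t$,
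\[
\int_0^1\!\!\int U\big[\rho'\varphi+\rho\,\nabla\cdot(\widetilde\cA\nabla\varphi)\big]
=\int_0^1\!\!\int\rho\,\widetilde\cC\cdot\nabla\varphi.
\]
Letting $\rho$ and $\varphi$ run through the trigonometric bases, we obtain (\ref{cell}).

Now let $W$ be the difference of two solutions of (\ref{cell}). For almost every $t$, the function $W(t,\cdot,\cdot)$ is periodic, has zero mean, and solves (\ref{model}) in the variable $\theta$, with $\epsilon=1$, $b=c=0$ and $\gu=\cU(t,\cdot,\cdot)$. By lemma \ref{lem3}, its weakly continuous representative coincides on $[0,1]$ with the solution of lemma \ref{lem2} starting from $W(t,0,\cdot)$. In that lemma we have $K=0$ and $F\supset[\theta_\alpha,\theta_\omega]$, and we can take $\lambda=4\pi^2aG_{thr}$. Therefore
\[
\|W(t,0,\cdot)\|_2^2=\|W(t,1,\cdot)\|_2^2\leq e^{-\lambda(\theta_\omega-\theta_\alpha)}\|W(t,0,\cdot)\|_2^2.
\]
This forces $W(t,0,\cdot)=0$, and then $W=0$ by (\ref{est}).
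\end{proof}

\end{document}
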